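\documentclass[11pt,a4paper]{article}
\usepackage[margin=0.9in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\rk}{\operatorname{rank}}
\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}

\title{Rank--Ramsey graphs with polynomially small exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Let $\nu_d(n)$ be the least real rank of $A_G+I$ among graphs $G$ with $n$
vertices and clique number at most $d$. Ramsey theory gives
$\nu_d(n)\ge n^{1/d}-1$, and the best exponent recorded for a bounded $d$
is $3/4$. We prove that the true exponent decays polynomially in $d$:
\[
 \nu_d(n)\le n^{O((\log d/d)^{\theta})},\qquad
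 \theta=1-\log_3 2=0.369\ldots,
\]
uniformly for $2\le d\le\log_2n$. We also show that Erd\H{o}s's bound
$(2+o(1))\log_2n$ on the clique and independence numbers is attained by
graphs for which $A_G+I$ has rank at most $2^{(\log_2 n)^{0.631}}$. The bound of
Beniamini, Linial and Shraibman for logarithmic clique number was
$n^{2/3+\varepsilon}$. Both results hold over all coefficient fields at
once. They rest on a symmetric Boolean matrix of low rank in which every
rectangle that is not very small is almost balanced. We prove a converse as
well. The Rank--Ramsey problem for logarithmic clique number is equivalent to
a constant-error form of the rectangle conjecture of Nisan and Wigderson, and
that form would follow from any polynomial improvement of the exponent $1/d$
for fixed $d$.
\end{abstract}

\section{Introduction and main results}

The Rank--Ramsey problem, posed by Beniamini et al.\ \cite{BLS}, asks how
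small the rank of $A_G+I$ can be when the graph $G$ has no large clique.
Here $A_G$ is the adjacency matrix, $I$ is an identity matrix, and $J$ will
be an all-ones matrix. For a field $\mathbb K$, the \emph{complement rank}
of $G$ is $\rho_{\mathbb K}(G)=\rk_{\mathbb K}(A_G+I)$. We write $\omega(G)$
and $\alpha(G)$ for the clique and independence numbers, and put
\[
 \nu_{d,\mathbb K}(n)=\min\{\rho_{\mathbb K}(G):|V(G)|=n,\ \omega(G)\le d\}.
\]
When no field is named, ranks are real. The rank of an integer matrix over
any field is at most its real rank, because a vanishing integer minor
vanishes in every field. Our upper bounds therefore hold over all fields, on
the same graphs. Logarithms are to base two, and implied constants are
absolute.

Since $\alpha(G)\le\rho(G)$, the bound of Erd\H{o}s and Szekeres~\cite{ES}
gives $\nu_d(n)\ge n^{1/d}-1$. The basic question is how much of this
behavior survives when the independence number is replaced by rank. Its
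interest comes from the log-rank conjecture of Lov\'asz and Saks~\cite{LS},
which says that the deterministic communication complexity $D(M)$ of a Boolean
(that is, $0$--$1$) matrix $M$ is bounded by a polynomial in $\log\rk M$.
A protocol for $A_G+I$ splits the diagonal into cliques, so
\begin{equation}\label{eq:protocol}
 D(A_G+I)\ge\log\bigl(|V(G)|/\omega(G)\bigr).
\end{equation}
Thus graphs with small clique number and small complement rank separate
communication complexity from the logarithm of the rank.

Beniamini et al.\ \cite{BLS} proved that $\nu_{41}(n)=O(n^{0.9999})$ and that
$\nu_d(n)=O(n^{0.958})$ for large fixed $d$. For clique number
$O_\varepsilon(\log n)$ they obtained complement rank $n^{2/3+\varepsilon}$.
Lu et al.\ \cite{LWZ} then proved $\nu_2(n)=O(n^{3/4})$ by ordered incidence
lifts, which gives the exponent $3/4$ for every fixed $d\ge2$.

Much more is known when the matrix need not be Boolean, or the field is
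finite. Alon and Szegedy~\cite{AS} sampled random tensor products to find
$n$ nonzero real vectors in dimension $n^{O(\log\log d/\log d)}$ with an
orthogonal pair among any $d+1$. Chawin and Haviv~\cite{CH} reached the exponent
$O(\log d/d)$ over $\F_2$, and Haviv et al.\ \cite{HMMW} did so in every fixed
positive characteristic. None of these results bounds the real rank of the
prescribed matrix $A_G+I$. For Boolean matrices, the strongest known log-rank
separations are quadratic; see G\"o\"os et al.\ \cite{GPW}, Balodis et al.\
\cite{BBGJK} and Pabbaraju~\cite{Pab}. The last two give lower bounds for
covers by exactly monochromatic rectangles. If they are fed directly into the
sampling argument, the resulting clique bound is polynomial in the rank of the
base matrix, and the exponent decays only logarithmically in $d$.

To obtain polynomial decay, we exclude rectangles that are even
approximately monochromatic. A \emph{rectangle} of a matrix $M$ is a product
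$X\times Y$ of nonempty sets of rows and columns. Let $\mu(X)$ and $\mu(Y)$
be the proportions of rows and columns that it uses, and let $M[X,Y]$ be the
average of its entries. For a Boolean matrix we call this average the
\emph{density}.

Nisan and Wigderson~\cite{NW} obtained low rank by iterating a Boolean
function of degree two. Their matrices have large monochromatic principal
submatrices, as shown in \cite{BLS}. We iterate instead the sortedness
function of Ambainis~\cite{Amb}. Its iterates have no short certificates, a
fact used by O'Donnell et al.\ \cite{OSTWZ} to bound parity certificates. We
show that the bias of an iterate grows at most linearly with the number of
fixed variables, and we transfer this estimate to rectangles.

\begin{theorem}[Sortedness lifts]\label{thm:lift}
For every integer $L\ge1$ there is a symmetric Boolean matrix $M_L$ with unit
diagonal and $\log\rk M_L\le18L2^L$ such that, for every $T\ge0$,
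\[
 \Bigl|M_L[X,Y]-\frac12\Bigr|\le\frac{1+T/L}{2\cdot3^L}
 \qquad\text{whenever }\mu(X),\mu(Y)\ge2^{-T}.
\]
\end{theorem}

The gap between $2^L$ and $3^L$ produces the constant
\[
 \theta=1-\log_32=0.36907\ldots
\]
in our main result.

\begin{theorem}[Polynomial decay of the exponent]\label{thm:main}
There is an absolute constant $C$ such that, for all integers $n,d$ with
$2\le d\le\log n$,
\[
 \nu_d(n)\le n^{C(\log d/d)^{\theta}}.
\]
\end{theorem}

In particular, for every $\varepsilon>0$ there are graphs of bounded clique
number and complement rank at most $n^\varepsilon$. A clique bound
$O(\varepsilon^{-2.72})$ suffices, and a bound of at least $1/\varepsilon$ is
necessary. At the other end of the range the rank is $n^{o(1)}$. There we can
also control the independence number, with the constant that
Erd\H{o}s~\cite{Erdos} obtained from random graphs.

\begin{theorem}[Ramsey graphs of subpolynomial rank]\label{thm:ramsey}
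For every sufficiently large $n$ there is a graph $G$ of order $n$ with
\[
 \max\{\omega(G),\alpha(G)\}\le(2+o(1))\log n,\qquad
 \log\rho(G)=O\bigl((\log n)^{1-\theta}\log\log n\bigr).
\]
\end{theorem}

By \eqref{eq:protocol}, the log-rank conjecture forces
$\log\rho(G)\ge(\log n)^c$ for such graphs, with some $c>0$. If the conjecture
is true, then Theorem~\ref{thm:ramsey} is best possible apart from the value
of $\theta$.

Our last theorem shows that nothing essential is lost by working with
rectangles. Call a Boolean matrix \emph{$T$-spread} if every rectangle with
$\mu(X),\mu(Y)\ge2^{-T}$ has density at most $9/10$. Let $R(T)$ be the least
integer $r\ge2$ for which some $T$-spread matrix has rank at most $r$ and
overall density at least $1/r$. The last condition excludes matrices that are
almost zero. The function $R$ is nondecreasing, and it is finite by
Theorem~\ref{thm:lift}.

\begin{theorem}[A two-sided comparison]\label{thm:compare}
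For all integers $n,d$ with $2\le d\le\log n$,
\begin{equation}\label{eq:upper}
 \nu_d(n)\le R(d)^{80(\log n)/d}.
\end{equation}
If in addition $n$ exceeds an absolute constant, then
\begin{equation}\label{eq:lower}
 \nu_d(n)\ge R\left(\frac{\log n}{6\log(4d)}\right).
\end{equation}
\end{theorem}

For $d=\lfloor\log n\rfloor$, the two bounds differ only by a constant power
and a factor $O(\log\log n)$ in the argument of $R$. Beniamini et al.\
\cite{BLS} proposed Rank--Ramsey lower bounds as a route to the log-rank
conjecture. Corollary~\ref{cor:equivalence} identifies the rectangle statement
that this route would prove for logarithmic clique number.

We do not determine the exponent of $\nu_d(n)$: it lies between $1/d$ and
$d^{-\theta+o(1)}$. Theorem~\ref{thm:main} gives nothing new for small $d$, and
the log-rank conjecture remains open.
Section~2 constructs the matrices $M_L$. Section~3 turns them into graphs and
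proves the upper bounds. Section~4 proves \eqref{eq:lower}, and Section~5
gives the consequences for rectangles and Rank--Ramsey numbers.

\section{The sortedness function and its lifts}

Ambainis's sortedness function~\cite{Amb} is the quadratic polynomial
\[
 f(z_1,z_2,z_3,z_4)=\frac{z_1z_2+z_2z_3+z_3z_4-z_1z_4}{2}
 =\frac{z_1+z_3}{2}\,z_2+\frac{z_3-z_1}{2}\,z_4.
\]
On $\{\pm1\}^4$, one of the last two fractions is zero and the other is
$\pm1$. Hence $f$ takes values in $\{\pm1\}$ there, and $f(1,1,1,1)=1$.
Put $f_0(z)=z$, and let $f_L$ be $f$ applied to four copies of $f_{L-1}$ on
disjoint sets of variables. Then $f_L$ is a multilinear polynomial in $4^L$
variables. It takes values in $\{\pm1\}$ on sign vectors, and it equals $1$ at
the all-ones vector.

\begin{lemma}[A linear bound on the bias]\label{lem:bias}
For every $L\ge0$ and $z\in[-1,1]^{4^L}$,
\[
 |f_L(z)|\le\min\{1,\,3^{-L}\|z\|_1\}.
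\]
\end{lemma}
\begin{proof}
The first bound holds because the value of a multilinear polynomial at a
point of the cube is an average of its values at the vertices.

For the second bound, the case $L=0$ is trivial. Suppose $L=1$. Choose
$Z_1,\ldots,Z_4$ independently, with $Z_i$ equal to the sign of $z_i$ with
probability $|z_i|$ and to zero otherwise. Then $f(z)=\E f(Z)$ and
$\|z\|_1=\E\|Z\|_1$, so it is enough to treat $z\in\{0,\pm1\}^4$. Let $j$ be
the number of nonzero entries. We have $f(z)=0$ if $j\le1$,
$|f(z)|\le1/2$ if $j=2$, and $|f(z)|\le1$ if $j\ge3$. In each case
$|f(z)|\le j/3$.

For $L>1$, let $z^{(1)},\ldots,z^{(4)}$ be the four blocks of $z$. The values
$f_{L-1}(z^{(i)})$ lie in $[-1,1]$, so
$|f_L(z)|\le\frac13\sum_i|f_{L-1}(z^{(i)})|$. The claim follows by induction.
\end{proof}

Fix $L\ge1$, and put $N=4^L$ and $V=\F_2^{16L}$. For $v,w\in V$, define
\[
 H(v,w)=(-1)^{\sum_{i=1}^{8L}(v_{2i-1}w_{2i}+v_{2i}w_{2i-1})}.
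\]
The form in the exponent is alternating and nondegenerate. Thus $H$ is a
symmetric matrix with unit diagonal and orthogonal rows, and its operator norm
is $2^{8L}$. For $x,y\in V^N$, put
\[
 S(x,y)=f_L\bigl(H(x_1,y_1),\ldots,H(x_N,y_N)\bigr),\qquad
 M_L=\frac{J+S}{2}.
\]
The matrix $M_L$ is symmetric and Boolean, and it has unit diagonal.

\begin{lemma}[The rank of the lift]\label{lem:rank}
We have $\log\rk M_L\le18L2^L$.
\end{lemma}
\begin{proof}
Every monomial of $f_j$ has degree $2^j$. Their number $m_j$ satisfies $m_0=1$
and $m_{j+1}=4m_j^2$, so $m_L=4^{2^L-1}$. A monomial contributes to $S$ a
matrix whose row $x$ depends on only $2^L$ of the coordinates $x_i$. That
matrix has rank at most $|V|^{2^L}$. Therefore
\[
 \rk M_L\le1+4^{2^L-1}\,2^{16L2^L}\le2^{18L2^L}.\qedhere
\]
\end{proof}

To estimate the average of $S$ on a rectangle, we divide the rectangle into
pieces in which some coordinates are fixed and the others have high
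min-entropy. This method is due to G\"o\"os et al.\ \cite{GLMWZ,GPWbpp}. Since
Lemma~\ref{lem:bias} is linear, we only need the average number of fixed
coordinates, and a single potential controls it.

A \emph{cell} is a triple $(P,X,Y)$, where $P\subseteq[N]=\{1,\ldots,N\}$ and
$X,Y\subseteq V^N$ are nonempty, such that the restriction $x_P$ is the same
for all $x\in X$ and $y_P$ is the same for all $y\in Y$. Define
\[
 \Delta_P(X)=16L(N-|P|)-\log|X|,\qquad
 \Phi(P,X,Y)=|P|+\frac{\Delta_P(X)+\Delta_P(Y)}{2L}.
\]
Both $\Delta_P(X)$ and $\Delta_P(Y)$ are nonnegative.

\begin{proposition}[The bias of a cell]\label{prop:cell}
Every cell satisfies $|S[X,Y]|\le3^{-L}\bigl(1+\Phi(P,X,Y)\bigr)$.
\end{proposition}
\begin{proof}
We use induction on $|X|+|Y|+N-|P|$. Let $x\in X$ and $y\in Y$ be independent
and uniform. Call $X$ \emph{diffuse} if
\[
 \Pr(x_Q=a)\le2^{-12L|Q|}
 \quad\text{for every nonempty }Q\subseteq[N]\setminus P\text{ and }a\in V^Q,
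\]
and use the same definition for $Y$.

Suppose first that both sets are diffuse. Put $z_i=H(x_i,y_i)$. For a nonempty
$Q\subseteq[N]\setminus P$, let $\xi$ and $\eta$ be the probability vectors of
$x_Q$ and $y_Q$. Their squared Euclidean norms are at most $2^{-12L|Q|}$, so
\[
 \Bigl|\E\prod_{i\in Q}z_i\Bigr|
 =\bigl|\xi^{\mathsf T}H^{\otimes|Q|}\eta\bigr|
 \le2^{8L|Q|}\,2^{-12L|Q|}=16^{-L|Q|}.
\]
The signs $z_i$ with $i\in P$ are constant on $X\times Y$. Substituting them
in $f_L$ leaves a multilinear polynomial in the other variables. It has values
$\pm1$ on sign vectors, so its coefficients have absolute value at most one.
Its constant term is the value of $f_L$ at a point with $|P|$ entries $\pm1$
and all other entries zero. By Lemma~\ref{lem:bias},
\[
 |S[X,Y]|\le3^{-L}|P|+(1+16^{-L})^N-1\le3^{-L}(|P|+1).
\]
The last step uses $\exp(4^{-L})-1\le\frac43\cdot4^{-L}\le3^{-L}$. Since
$\Phi(P,X,Y)\ge|P|$, this case is complete.

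Otherwise we may assume, by symmetry, that $X$ is not diffuse. Choose a nonempty
$Q\subseteq[N]\setminus P$ and $a\in V^Q$ with $p=\Pr(x_Q=a)>2^{-12L|Q|}$. Put
\[
 P'=P\cup Q,\qquad X'=\{u\in X:u_Q=a\},\qquad X''=X\setminus X'.
\]
For each value $c$ taken by $y_Q$, let $Y_c=\{u\in Y:u_Q=c\}$ and
$p_c=|Y_c|/|Y|$. The rectangle $X\times Y$ is partitioned by the cells
$(P',X',Y_c)$, of relative sizes $pp_c$, and the cell $(P,X'',Y)$, of relative
size $1-p$. The last cell is omitted if $p=1$. The induction hypothesis applies
to all these cells. By the triangle inequality, it remains to show that their
weighted average potential is at most $\Phi(P,X,Y)$.

The choice of $a$ gives
\[
 \Delta_{P'}(X')=\Delta_P(X)-16L|Q|+\log(1/p)\le\Delta_P(X)-4L|Q|.
\]
The entropy of $y_Q$ is at most $16L|Q|$, so
\[
 \sum_cp_c\Delta_{P'}(Y_c)
 =\Delta_P(Y)-16L|Q|+\sum_cp_c\log(1/p_c)\le\Delta_P(Y).
\]
Finally, if $p<1$, then
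\[
 (1-p)\bigl(\Delta_P(X'')-\Delta_P(X)\bigr)=(1-p)\log\frac1{1-p}\le2p.
\]
The average change in potential is therefore at most
\[
 p|Q|+\frac{-4Lp|Q|+2p}{2L}=p\Bigl(\frac1L-|Q|\Bigr)\le0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lift}]
The rank bound is Lemma~\ref{lem:rank}. If $\mu(X),\mu(Y)\ge2^{-T}$, then
$\Delta_\emptyset(X)$ and $\Delta_\emptyset(Y)$ are at most $T$. Hence
$\Phi(\emptyset,X,Y)\le T/L$. Apply Proposition~\ref{prop:cell} and the identity
$M_L[X,Y]-\frac12=\frac12S[X,Y]$.
\end{proof}

The scale $L3^L$ is sharp for these matrices. Since $f(1,1,1,z_4)=1$, some set
of $3^L$ variables forces $f_L=1$ when all of them equal one. The points
$x$ that vanish on these coordinates index an all-ones principal submatrix of
$M_L$, and their proportion is $2^{-16L3^L}$.

\begin{corollary}[Spread matrices of low rank]\label{cor:R}
For $T\ge2$, we have $\log R(T)=O\bigl(T^{1-\theta}(\log T)^{\theta}\bigr)$.
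\end{corollary}
\begin{proof}
Let $L$ be the least positive integer with $L3^{L-1}\ge T$. Then $L\ge2$,
$L3^L<18T$ and $L=O(\log T)$. By Theorem~\ref{thm:lift}, every rectangle of
$M_L$ with $\mu(X),\mu(Y)\ge2^{-T}$ has density between $1/6$ and $5/6$. Thus
$M_L$ is $T$-spread and has overall density at least $1/6$. It follows that
\[
 \log R(T)\le18L2^L=18L^{\theta}(L3^L)^{1-\theta}.\qedhere
\]
\end{proof}

\section{Clique counts and random products}

We first show that a short random sequence forms a clique about as rarely as
it would in a random graph. The proof follows the counting argument of Alon
and R\"odl~\cite{AR}, with a bound on rectangles in place of a spectral gap.
We allow the row and column chosen at one step to be dependent, so that the
lemma also applies to matrices that are not symmetric.

\begin{lemma}[Counting ordered cliques]\label{lem:count}
Let $0<q<1$, and let $M$ be a Boolean matrix in which every rectangle with
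$\mu(X),\mu(Y)\ge2^{-T}$ has density at most $q$. Let
$(x_1,y_1),\ldots,(x_t,y_t)$ be independent copies of a random row--column
pair. Suppose each marginal distribution is pointwise at most $K$ times the
uniform distribution. If $q^t\ge2^{-T}$, then
\[
 \Pr\bigl(M(x_i,y_j)=1\text{ for all }i<j\bigr)\le(2K)^tq^{\binom t2}.
\]
\end{lemma}
\begin{proof}
For a set $U$ of columns, let $p_m(U)$ be the probability that
$y_1,\ldots,y_m\in U$ and $M(x_i,y_j)=1$ for all $i<j\le m$. We prove by
induction on $m$ that, for integers $k\ge0$ with $k+m\le t$,
\begin{equation}\label{eq:count}
 \mu(U)\le q^k\quad\Longrightarrow\quad
 p_m(U)\le(2K)^mq^{km+\binom m2}.
\end{equation}
The lemma is the case $k=0$, $m=t$. There is nothing to prove for $m=0$.

Let $m\ge1$. For a row $x$, put $U_x=\{y\in U:M(x,y)=1\}$, and let $W$ be the
set of rows with $\mu(U_x)>q^{k+1}$. If $W$ is nonempty, then
$\mu(U)>q^{k+1}\ge2^{-T}$ and $M[W,U]>q$. In all cases, therefore,
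$\mu(W)<2^{-T}\le q^{k+m-1}$.

Conditioning on the first pair gives
$p_m(U)=\E\bigl[\mathbf1_{\{y_1\in U\}}\,p_{m-1}(U_{x_1})\bigr]$.
We apply the induction hypothesis with $k+1$ when $x_1\notin W$, and with $k$
when $x_1\in W$. Since $\Pr(y_1\in U)\le Kq^k$ and
$\Pr(x_1\in W)\le Kq^{k+m-1}$,
\[
 p_m(U)\le K(2K)^{m-1}q^{\binom{m-1}2}
 \Bigl(q^{k}q^{(k+1)(m-1)}+q^{k+m-1}q^{k(m-1)}\Bigr).
\]
Both terms in parentheses equal $q^{km+m-1}$, which proves \eqref{eq:count}.
\end{proof}

We now sample from a tensor power. This step goes back to Alon and
Szegedy~\cite{AS}, and it is also used in \cite{BLS}. Haviv et al.\
\cite{HMMW} combined it with the Alon--R\"odl count over finite fields.

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:compare}]
Put $r=R(d)$, and let $M$ be a $d$-spread matrix with rank at most $r$ and
density at least $1/r$. If $d\le80\log r$, then the right side of
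\eqref{eq:upper} is at least $n$, and the edgeless graph suffices. Assume
$d>80\log r$. Since $r\ge2$, this gives $\log(2r)\le d/40$.

Set $h=\lceil20(\log n)/d\rceil$, so that $h\le21(\log n)/d$. For each
$i\in[n]$ and $k\in[h]$, choose $(x_{ik},y_{ik})$ independently and uniformly
among the positions where $M$ equals one. Define
\[
 B(i,j)=\prod_{k=1}^hM(x_{ik},y_{jk})\,M(x_{jk},y_{ik})
 \qquad(i,j\in[n]).
\]
This matrix is symmetric and Boolean, with unit diagonal. Hence $B=A_G+I$ for
a graph $G$ on $[n]$. Rank is submultiplicative under entrywise products, so
\[
 \rho(G)\le r^{2h}\le r^{42(\log n)/d}.
\]

Because $M$ has density at least $1/r$, the marginals of each chosen pair are
at most $r$ times uniform. Apply Lemma~\ref{lem:count} with $K=r$, $q=9/10$,
$T=d$ and $t=d+1$, once for each $k$. As $\log(10/9)>3/20$, a given set of $t$
vertices is a clique with probability at most
\[
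 \bigl(2rq^{d/2}\bigr)^{th}\le\bigl(2^{d/40-3d/40}\bigr)^{th}\le n^{-t}.
\]
The expected number of cliques of size $t$ is at most $\binom ntn^{-t}<1$.
Some outcome therefore has $\omega(G)\le d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By \eqref{eq:upper} and Corollary~\ref{cor:R},
\[
 \frac{\log\nu_d(n)}{\log n}\le\frac{80\log R(d)}{d}
 =O\bigl((\log d/d)^{\theta}\bigr).\qedhere
\]
\end{proof}

For fixed $d$, these graphs can be found deterministically in time polynomial
in $n$. The matrix $M$ then has bounded size, and we may fix the $nh$ pairs one
at a time by the method of conditional expectations. The conditional expected
number of cliques is a sum of $\binom n{d+1}$ products of $h$ probabilities,
each of which is computable in bounded time.

For Theorem~\ref{thm:ramsey} no tensor power is needed. We use both sides of
the estimate in Theorem~\ref{thm:lift}.

\begin{proof}[Proof of Theorem~\ref{thm:ramsey}]
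Let $L$ be the least integer with $3^L\ge\log n$, and put
\[
 T=3\log n,\qquad q=\frac12+\frac2L,\qquad
 t=1+\left\lceil\frac{2\log(4n)}{\log(1/q)}\right\rceil.
\]
For large $n$ we have $q<1$ and $t=(2+o(1))\log n\le T$, so $q^t\ge2^{-T}$.
By Theorem~\ref{thm:lift}, every rectangle with $\mu(X),\mu(Y)\ge2^{-T}$ has
density at most $q$ in both $M_L$ and $J-M_L$.

Choose $x_1,\ldots,x_n\in V^N$ independently and uniformly. Join distinct
$i,j\in[n]$ when $M_L(x_i,x_j)=1$. Since $M_L$ has unit diagonal, the resulting
graph satisfies $A_G+I=(M_L(x_i,x_j))_{i,j}$. Hence
\[
 \log\rho(G)\le18L2^L=O\bigl((\log n)^{1-\theta}\log\log n\bigr).
\]
Apply Lemma~\ref{lem:count} to $M_L$ and to $J-M_L$, with $y_i=x_i$ and $K=1$.
The expected number of $t$-sets that are cliques or independent sets is at most
\[
 2\bigl(2nq^{(t-1)/2}\bigr)^t\le2^{1-t}<1.
\]
Some outcome has no such set.
\end{proof}

\section{A converse bound}

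We show that a graph with small clique number has an induced subgraph whose
shifted adjacency matrix is spread. Otherwise every vertex set contains a large
dense pair, and cliques on the two sides of such a pair can be joined.
Recursion of this kind goes back to Erd\H{o}s and Hajnal~\cite{EH}. Call a
sequence of vertices \emph{complete} if any two of its terms are adjacent or
equal.

\begin{lemma}[Doubling cliques]\label{lem:double}
Let $G$ be a graph such that no principal submatrix of $B=A_G+I$ is $T$-spread,
and put $q=9/10$. If $t$ is a power of two, then $t$ independent uniform
vertices of $G$ form a complete sequence with probability at least
\[
 2^{-Tt\log t}\,q^{\binom t2}.
\]
\end{lemma}
\begin{proof}
For $a\ge1$, let $\pi_a$ be the minimum, over nonempty $U\subseteq V(G)$, of the
probability that a uniform element of $U^a$ is complete. Then $\pi_1=1$. We
claim that
\begin{equation}\label{eq:double}
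 \pi_{2a}\ge2^{-2aT}q^{a^2}\pi_a^2.
\end{equation}
The lemma follows by induction, since $a^2+2\binom a2=\binom{2a}2$.

Fix $U$. By hypothesis there are $X,Y\subseteq U$, each of size at least
$2^{-T}|U|$, with $B[X,Y]>q$. Choose $\mathbf x\in X^a$ and $\mathbf y\in Y^a$
independently and uniformly. Let $F$ be the event that $B(x_i,y_j)=1$ for all
$i,j$. Two applications of Jensen's inequality give $\Pr(F)\ge q^{a^2}$.

Given $F$ and $\mathbf y$, the sequence $\mathbf x$ is uniform on $W^a$, where
$W$ is the nonempty set of $x\in X$ with $B(x,y_j)=1$ for all $j$. Thus
\[
 \Pr(F,\ \mathbf x\text{ complete})\ge\pi_a\Pr(F).
\]
In the same way, given $F$ and $\mathbf x$, the sequence $\mathbf y$ is complete
with probability at least $\pi_a$. The concatenation $(\mathbf x,\mathbf y)$ is
therefore complete with probability at least $q^{a^2}\pi_a^2$. Since
$X^a\times Y^a$ contains at least a proportion $2^{-2aT}$ of $U^{2a}$, this
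proves \eqref{eq:double}.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:compare}]
Let $G$ have order $n$ and $\omega(G)\le d$. Put $r=\rho(G)$ and
$T=(\log n)/(6\log(4d))$. As $G$ is not complete, $r\ge2$. Suppose that
$r<R(T)$.

Let $B'$ be a principal submatrix of $A_G+I$, of order $m$ and density $p$. It
has at most $r$ nonzero eigenvalues, so Cauchy--Schwarz gives
\[
 m^2=(\operatorname{tr}B')^2\le r\operatorname{tr}(B'^2)=rpm^2.
\]
Thus $p\ge1/r$, and the definition of $R(T)$ shows that $B'$ is not
$T$-spread. Hence Lemma~\ref{lem:double} applies.

Let $t$ be the power of two with $2d\le t<4d$. A complete sequence has at most
$d$ distinct terms. A uniform sequence of length $t$ is therefore complete with
probability at most
\[
 \binom nd\Bigl(\frac dn\Bigr)^t\le\Bigl(\frac d{\sqrt n}\Bigr)^t.
\]
We compare this with Lemma~\ref{lem:double}, take logarithms and divide by $t$.
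Using $d\le\log n$, we get
\[
 \frac12\log n\le\log d+T\log(4d)+2d\log\frac{10}9
 \le\log\log n+\Bigl(\frac16+0.31\Bigr)\log n.
\]
This is false for large $n$.
\end{proof}

\section{Rectangles and applications}

Nisan and Wigderson~\cite{NW} conjectured that every Boolean matrix of rank $r$
has a monochromatic rectangle covering a proportion $2^{-(\log 2r)^{O(1)}}$ of
its entries. They proved that this is equivalent to the log-rank conjecture.
Statement (ii) below is a constant-error form of their conjecture, with the
color prescribed.

\begin{corollary}[Rank--Ramsey bounds and dense rectangles]
\label{cor:equivalence}
The following two statements are equivalent.
\begin{itemize}
\item[(i)] There is $c>0$ such that, for all large $n$, every graph $G$ of order
$n$ with $\omega(G)\le\log n$ satisfies $\log\rho(G)\ge(\log n)^c$.
\item[(ii)] There is $C$ such that, for all integers $r\ge2$, every Boolean
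matrix of rank at most $r$ and density at least $1/r$ has a rectangle
$X\times Y$ of density greater than $9/10$ with
$\mu(X),\mu(Y)\ge2^{-(\log2r)^C}$.
\end{itemize}
Both follow from the log-rank conjecture. Both also follow if, for some
$\varepsilon>0$ and all sufficiently large fixed $d$,
\begin{equation}\label{eq:fixed}
 \limsup_{n\to\infty}\frac{\log\nu_d(n)}{\log n}\ge d^{\varepsilon-1}.
\end{equation}
\end{corollary}
\begin{proof}
Statement (ii) says that $R((\log2r)^C)>r$ for all $r\ge2$. Since $R$ is
nondecreasing, this holds for some $C$ if and only if
\begin{equation}\label{eq:growth}
 \log R(T)\ge T^{c}\qquad\text{for some }c>0\text{ and all large }T.
\end{equation}
If \eqref{eq:growth} holds, then \eqref{eq:lower} with $d=\lfloor\log n\rfloor$
gives (i), with any smaller exponent. Conversely, \eqref{eq:upper} with $n=2^d$
gives $\log\nu_d(2^d)\le80\log R(d)$, so (i) implies \eqref{eq:growth}. By
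\eqref{eq:upper}, the hypothesis \eqref{eq:fixed} gives
$\log R(d)\ge d^{\varepsilon}/80$, and hence \eqref{eq:growth}. Finally, the
log-rank conjecture implies (i) by \eqref{eq:protocol}.
\end{proof}

This explains the difficulty of closing the remaining gap. A lower bound of
the form \eqref{eq:fixed} would prove (ii). In the other direction, suppose
Theorem~\ref{thm:main} held with $\theta$ replaced by some
$\theta'\in(1/2,1)$. Taking $n=2^d$ in \eqref{eq:protocol} would give matrices
with $D(M)\ge(\log\rk M)^{1/(1-\theta')-o(1)}$, beyond the quadratic
separations of \cite{GPW,BBGJK,Pab}. If it held for every $\theta'<1$, the
log-rank conjecture would be false.

\subsection*{Rank--Ramsey numbers}

In the notation of Beniamini et al.\ \cite{BLS}, $R^k(s,t)$ is the smallest $n$
such that no graph of order $n$ has both $\omega(G)<s$ and $\rho(G)<t$. Lu et
al.\ \cite{LWZ} proved a lower bound of order $t^{4/3}$ for every fixed
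$s\ge3$. The exponent in fact grows polynomially with $s$.

\begin{corollary}[Growth of Rank--Ramsey numbers]
There is an absolute constant $c>0$ such that, for every fixed $s\ge3$ and all
sufficiently large $t$,
\[
 t^{\,c(s/\log s)^{\theta}}\le R^k(s,t)\le t^{\,s-1}.
\]
\end{corollary}
\begin{proof}
Put $d=s-1$ and $\gamma=C(\log d/d)^{\theta}$, with $C$ as in
Theorem~\ref{thm:main}. Let $n=\lfloor(t-1)^{1/\gamma}\rfloor$. For large $t$ we
have $d\le\log n$, so some graph of order $n$ has $\omega(G)<s$ and
$\rho(G)<t$. Its induced subgraphs have the same two properties. Hence
$R^k(s,t)>n\ge t^{1/(2\gamma)}$. The upper bound follows from
$\alpha(G)\le\rho(G)$ and the Erd\H{o}s--Szekeres bound
$\binom{s+t-2}{s-1}\le t^{s-1}$ for the ordinary Ramsey number~\cite{ES}.
\end{proof}

\begin{thebibliography}{99}\setlength{\itemsep}{0pt}
\bibitem{AR}
N. Alon and V. R\"odl,
Sharp bounds for some multicolor Ramsey numbers,
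\emph{Combinatorica} \textbf{25} (2005), 125--141.
\bibitem{AS}
N. Alon and M. Szegedy,
Large sets of nearly orthogonal vectors,
\emph{Graphs Combin.} \textbf{15} (1999), 1--4.
\bibitem{Amb}
A. Ambainis,
Polynomial degree vs.\ quantum query complexity,
\emph{J. Comput. System Sci.} \textbf{72} (2006), 220--238.
\bibitem{BBGJK}
K. Balodis, S. Ben-David, M. G\"o\"os, S. Jain and R. Kothari,
Unambiguous DNFs and Alon--Saks--Seymour,
\emph{SIAM J. Comput.} (2023), FOCS21-157--FOCS21-173.
\bibitem{BLS}
G. Beniamini, N. Linial and A. Shraibman,
The Rank--Ramsey problem and the log-rank conjecture,
\emph{Combin. Probab. Comput.} \textbf{35} (2026), 568--597; arXiv:2405.07337.
\bibitem{CH}
D. Chawin and I. Haviv,
Nearly orthogonal sets over finite fields,
arXiv:2402.08274 (2024).
\bibitem{Erdos}
P. Erd\H{o}s,
Some remarks on the theory of graphs,
\emph{Bull. Amer. Math. Soc.} \textbf{53} (1947), 292--294.
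\bibitem{EH}
P. Erd\H{o}s and A. Hajnal,
Ramsey-type theorems,
\emph{Discrete Appl. Math.} \textbf{25} (1989), 37--52.
\bibitem{ES}
P. Erd\H{o}s and G. Szekeres,
A combinatorial problem in geometry,
\emph{Compositio Math.} \textbf{2} (1935), 463--470.
\bibitem{GLMWZ}
M. G\"o\"os, S. Lovett, R. Meka, T. Watson and D. Zuckerman,
Rectangles are nonnegative juntas,
\emph{SIAM J. Comput.} \textbf{45} (2016), 1835--1869.
\bibitem{GPW}
M. G\"o\"os, T. Pitassi and T. Watson,
Deterministic communication vs.\ partition number,
\emph{SIAM J. Comput.} \textbf{47} (2018), 2435--2450.
\bibitem{GPWbpp}
M. G\"o\"os, T. Pitassi and T. Watson,
Query-to-communication lifting for BPP,
in \emph{58th Annual Symposium on Foundations of Computer Science (FOCS 2017)},
132--143.
\bibitem{HMMW}
I. Haviv, S. Mattheus, A. Milojevi\'c and Y. Wigderson,
Larger nearly orthogonal sets over finite fields,
arXiv:2404.01057 (2024).
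\bibitem{LS}
L. Lov\'asz and M. Saks,
Lattices, M\"obius functions and communication complexity,
in \emph{29th Annual Symposium on Foundations of Computer Science (FOCS 1988)},
81--90.
\bibitem{LWZ}
Y. Lu, Q. Wu and Q. Zhou,
Triangle-free Rank--Ramsey graphs from ordered incidence lifts,
arXiv:2610.22902 (2026).
\bibitem{NW}
N. Nisan and A. Wigderson,
On rank vs.\ communication complexity,
\emph{Combinatorica} \textbf{15} (1995), 557--565.
\bibitem{OSTWZ}
R. O'Donnell, X. Sun, L.-Y. Tan, J. Wright and Y. Zhao,
A composition theorem for parity kill number,
arXiv:1312.2143 (2013).
\bibitem{Pab}
C. Pabbaraju,
Optimal unambiguous DNFs and Alon--Saks--Seymour,
arXiv:2608.02533 (2026).
\end{thebibliography}
\end{document}
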